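\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Mod}{\mathrm{Mod}}

\begin{document}

\title[Mapping tori of hyperbolic groups]{Mapping tori of residually finite hyperbolic groups are residually finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the mapping torus of any endomorphism of a finitely generated subgroup of a residually finite hyperbolic group is residually finite. The proof rests on a description of the injective endomorphisms of one-ended subgroups of torsion-free hyperbolic groups. We also disprove the conjecture of O'Neill and Turner that torsion-free hyperbolic groups are stably hyperbolic. We characterize the counterexamples, and find them among closed hyperbolic manifold groups in every dimension at least four.
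\end{abstract}
\maketitle

\section{Introduction}

For an endomorphism $\phi$ of a finitely generated group $G$, the \emph{mapping torus} of $\phi$ is the group
$$
M(\phi)=\langle G,t \mid tgt^{-1}=\phi(g) \text{ for all } g\in G\rangle .
$$
If $\phi$ is injective, this is an ascending HNN extension and it contains $G$. Mal'cev~\cite{Ma} proved that $M(\phi)$ is residually finite when $G$ is residually finite and $\phi$ is an automorphism. Sapir--Wise~\cite{SW} showed that this fails for injective endomorphisms. Positive results therefore need some structure on $G$. Hsu--Wise~\cite{HW} treated polycyclic groups, and Borisov--Sapir solved the problem for free groups and then for all linear groups.

\begin{thm}[Borisov--Sapir, \cite{BS}]\label{BS}
If $G$ is a finitely generated linear group, then $M(\phi)$ is residually finite for every $\phi\in\End(G)$.
\end{thm}

Their proof finds periodic points on representation varieties over finite fields, and it does not cover hyperbolic groups. Indeed, Tholozan--Tsouvkas~\cite{TT} constructed residually finite hyperbolic groups that are not linear over any field. There are also hyperbolic groups that are not residually finite~\cite{OA}, so the question to ask is the following one, which to our knowledge has remained open.

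\begin{ques}\label{question}
Is $M(\phi)$ residually finite for every endomorphism $\phi$ of a residually finite hyperbolic group?
\end{ques}

We recall what is known about these endomorphisms. We write $\ad_g$ for the map $x\mapsto gxg^{-1}$, and $F_r$ for the free group of rank $r$. A finitely generated torsion-free group is one-ended exactly when it is neither cyclic nor a non-trivial free product.

\begin{thm}[Sela, \cite{S1} and {\cite[Theorem 1.12]{S2}}]\label{Sela}
Let $\Gamma$ be a torsion-free hyperbolic group.
\begin{itemize}
\item[(i)] If $\Gamma$ is one-ended, then every injective endomorphism of $\Gamma$ is surjective.
\item[(ii)] In any sequence of epimorphisms $G_0\to G_1\to\cdots$ between finitely generated subgroups of $\Gamma$, all but finitely many are isomorphisms. In particular, an endomorphism $\phi$ of a finitely generated $G\leqslant\Gamma$ is injective on $\phi^N(G)$ for some $N\geqslant 1$.
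\end{itemize}
\end{thm}

Part (i) reduces Question~\ref{question} to Mal'cev's theorem for injective endomorphisms of one-ended torsion-free groups. Two difficulties remain. First, free products have many injective endomorphisms that are not surjective. Second, part (ii) makes $\phi$ injective only at the price of passing to the subgroup $\phi^N(G)$, and Kapovich--Wise~\cite{KW} showed that (i) fails for subgroups: a finitely generated one-ended subgroup of $\Gamma$ can be conjugate to a proper subgroup of itself. O'Neill--Turner met the need to control $\phi^N(G)$ in their work on test elements, and proposed the following.

\begin{defn}
A hyperbolic group $G$ is \emph{stably hyperbolic} if, for every $\phi\in\End(G)$, there are arbitrarily large $n$ such that $\phi^n(G)$ is hyperbolic.
\end{defn}

\begin{conj}[O'Neill--Turner, \cite{OT}]\label{conj}
Every torsion-free hyperbolic group is stably hyperbolic.
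\end{conj}

Groves~\cite{Gr} later proved their theorem on test elements without assuming stable hyperbolicity, and left the conjecture open.

In this paper we answer Question~\ref{question} affirmatively and disprove Conjecture~\ref{conj}.

Section~\ref{free} deals with arbitrary free products. Theorem~\ref{main free} says that the mapping torus of an injective endomorphism is residually finite if and only if the mapping tori of its return maps on the periodic free factors are.

Section~\ref{subgroups} deals with subgroups of hyperbolic groups. We show that conjugation, as in the example of Kapovich--Wise, is the only source of non-surjective injective endomorphisms of finitely generated one-ended subgroups (Theorem~\ref{dichotomy}). This gives our main result: \emph{if $G$ is a finitely generated subgroup of a residually finite hyperbolic group, then $M(\phi)$ is residually finite for every $\phi\in\End(G)$} (Theorem~\ref{main}). Torsion is allowed, and $G$ need not be finitely presented.

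In Section~\ref{images} we determine which torsion-free hyperbolic groups are stably hyperbolic (Theorem~\ref{main stable}). Conjecture~\ref{conj} fails for some small cancellation groups (Corollary~\ref{rips}), and for some closed hyperbolic $n$-manifold groups for each $n\geqslant 4$ (Corollary~\ref{manifolds}). In these examples, no image $\phi^k(G)$ with $k\geqslant1$ is even finitely presented.

\section{Endomorphisms of free products}\label{free}

The group $M(\phi)$ is the semidirect product $L\rtimes\langle t\rangle$, where $L$ is the direct limit of the sequence $G\to G\to\cdots$ in which every map is $\phi$. Each element of $L$ is conjugate in $M(\phi)$ to the image of an element of $G$, and the kernel of $G\to M(\phi)$ is $K(\phi)=\bigcup_n\ker\phi^n$. The first part of the next lemma is a variant of~\cite[Lemma~2.2]{BS}.

\begin{lem}\label{criterion}
Let $G$ be finitely generated and let $\phi\in\End(G)$.
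\begin{itemize}
\item[(i)] $M(\phi)$ is residually finite if and only if, for every $g\in G\setminus K(\phi)$, there is a homomorphism $q$ from $G$ to a finite group with $q\phi^n(g)\neq1$ for infinitely many $n$.
\item[(ii)] Whether $M(\phi)$ is residually finite does not change if $\phi$ is replaced by a positive power, by $\ad_g\phi$ with $g\in G$, by its restriction to $\phi^N(G)$, or by its restriction to a $\phi$-invariant normal subgroup of finite index.
\end{itemize}
\end{lem}

\begin{proof}
(i) The elements $\phi^n(g)$ are conjugate in $M(\phi)$, so the condition is necessary. Conversely, take $q\colon G\to Q$ as in the statement. There are finitely many homomorphisms $G\to Q$, so the sequence $q\phi^n$ is eventually periodic. Choose $m$ and $p\geqslant1$ with $q\phi^{m+p}=q\phi^m$ and $q\phi^m(g)\neq1$. Sending $x\in G$ to $(q\phi^m(x),\ldots,q\phi^{m+p-1}(x))$ and $t$ to the cyclic shift defines a homomorphism $M(\phi)\to Q^p\rtimes\Z/p\Z$ that does not kill $g$. Hence every non-trivial element of $L$ survives in a finite quotient of $M(\phi)$. Elements outside $L$ survive in finite cyclic quotients.

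(ii) For powers, use (i), noting that when $M(\phi)$ is residually finite we can arrange $q\phi^n(g)\neq1$ for all $n$. The next two replacements do not change the isomorphism type of $M(\phi)$. Finally, let $G_0$ be a $\phi$-invariant normal subgroup of finite index, with direct limit $L_0\leqslant L$. Then $L/L_0$ is a direct limit of copies of $G/G_0$, so it is finite. Thus $M(\phi|_{G_0})$ has finite index in $M(\phi)$.
\end{proof}

We shall replace the factors of a free product by finite quotients, as Minasyan--Osin~\cite{MO} did to study automorphisms. An injective endomorphism may acquire a kernel in the process. What saves the argument is that the kernels of its powers stabilize after a number of steps that does not depend on the finite quotients. For free groups this is the familiar observation that an endomorphism is injective on an iterated image of least rank; compare~\cite{IT}.

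\begin{lem}\label{uniform}
Let $P=P_1*\cdots*P_s*F_r$ with each $P_i$ finite, and let $\theta\in\End(P)$ be injective on each $P_i$. Then $\theta$ is injective on $\theta^{s+2r}(P)$.
\end{lem}

\begin{proof}
By Kurosh's theorem, a finitely generated subgroup of $P$ has the form $X=X_1*\cdots*X_a*F_\rho$, with each $X_i$ finite and non-trivial. Put $w(X)=a+2\rho$. Let $Y=\theta(X)=Y_1*\cdots*Y_b*F_\sigma$ be written in the same way. We claim that $w(Y)\leqslant w(X)$, and that $\theta$ is injective on $X$ if equality holds.

Finite subgroups of $P$ are conjugate into the $P_i$, so $\theta$ is injective on them. Hence each $\theta(X_i)$ is conjugate in $Y$ into exactly one $Y_j$. Let $h\leqslant\min(a,b)$ be the number of factors $Y_j$ that arise. Killing them leaves a free product of $F_\sigma$ and $b-h$ non-trivial groups, which is generated by the image of $F_\rho$. Grushko's theorem gives $b-h+\sigma\leqslant\rho$. In particular $\sigma\leqslant\rho$, and
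$$
b+2\sigma\leqslant h+\rho+\sigma\leqslant a+2\rho .
$$
Suppose that equality holds. Then $\sigma=\rho$ and $a=h=b$, so after renumbering $X_i$ embeds in $Y_i$ for every $i$. The rational Euler characteristics therefore satisfy
$$
\chi(X)=1-\rho-a+\sum_i\frac1{|X_i|}\geqslant 1-\sigma-b+\sum_i\frac1{|Y_i|}=\chi(Y).
$$
Take a free subgroup $Y_0\leqslant Y$ of finite index $m$. Its preimage $X_0$ in $X$ has index $m$ and is torsion-free, hence free. Now
$$
\rk(X_0)=1-m\chi(X)\leqslant 1-m\chi(Y)=\rk(Y_0),
$$
so the epimorphism $X_0\to Y_0$ is an isomorphism. Since $X_0$ contains $X\cap\ker\theta$, the claim follows.

The non-negative integers $w(\theta^n(P))$ do not increase with $n$, and $w(P)\leqslant s+2r$. So $w(\theta^n(P))=w(\theta^{n+1}(P))$ for some $n\leqslant s+2r$. By the claim, $\theta$ is injective on $\theta^n(P)$, which contains $\theta^{s+2r}(P)$.
\end{proof}

Let $G=G_1*\cdots*G_s*F_r$ be a Grushko decomposition of a finitely generated group, so that each $G_i$ is non-trivial, freely indecomposable and not infinite cyclic. Let $\phi\in\End(G)$ be injective. By Kurosh's theorem there are a self-map $\tau$ of $\{1,\ldots,s\}$, elements $g_i\in G$ and embeddings $f_i\colon G_i\to G_{\tau(i)}$ such that
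\begin{equation}\label{factors}
\phi|_{G_i}=\ad_{g_i}f_i .
\end{equation}
If $i$ is periodic under $\tau$, with least period $d$, its \emph{return map} is
$$
\phi_i=f_{\tau^{d-1}(i)}\cdots f_{\tau(i)}f_i\in\End(G_i).
$$
It is the restriction to $G_i$ of $\ad_g\phi^d$ for some $g\in G$.

\begin{thm}\label{main free}
Let $\phi$ be an injective endomorphism of a finitely generated group $G$. Then $M(\phi)$ is residually finite if and only if $M(\phi_i)$ is residually finite for every periodic index $i$.
\end{thm}

\begin{proof}
The condition in Lemma~\ref{criterion}(i) passes to finitely generated invariant subgroups. Together with Lemma~\ref{criterion}(ii), this gives necessity.

For sufficiency, fix $1\neq g\in G$, and put $c=s+2r$ and $u=\phi^c(g)\neq1$. Choose one base index in each cycle of $\tau$. For any $i$, let $b(i)$ be the first base index in the sequence $i,\tau(i),\tau^2(i),\ldots$, and let $e_i\colon G_i\to G_{b(i)}$ be the composition of the maps $f_j$ along the way. Thus $e_b$ is the identity if $b$ is a base index.

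For each base index $b$, choose a normal subgroup of finite index in $M(\phi_b)$, and let $N_b$ be its intersection with $G_b$. Since $\phi_b$ is induced by a conjugation in $M(\phi_b)$, we have $\phi_b^{-1}(N_b)=N_b$. For arbitrary $i$, put $N_i=e_i^{-1}(N_{b(i)})$. Then
\begin{equation}\label{compatible}
f_i^{-1}(N_{\tau(i)})=N_i \quad\text{for all } i,
\end{equation}
because $e_{\tau(i)}f_i$ equals $\phi_i$ if $i$ is a base index and equals $e_i$ otherwise. The $e_i$ are injective and the $M(\phi_b)$ are residually finite. So we can make these choices in such a way that no syllable of the normal form of $u$ lies in any $N_i$.

Consider the projection
$$
\pi\colon G\to P=(G_1/N_1)*\cdots*(G_s/N_s)*F_r .
$$
By construction $\pi(u)\neq1$. By \eqref{factors} and \eqref{compatible}, there is $\theta\in\End(P)$ with $\theta\pi=\pi\phi$, and it is injective on each $G_i/N_i$. Since $\theta^c\pi(g)=\pi(u)\neq1$, Lemma~\ref{uniform} shows that $\pi(g)\notin K(\theta)$.

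The group $P$ is virtually free, hence linear. By Theorem~\ref{BS} and Lemma~\ref{criterion}(i), there is a homomorphism $q$ from $P$ to a finite group such that $q\pi\phi^n(g)=q\theta^n\pi(g)\neq1$ for infinitely many $n$. Lemma~\ref{criterion}(i) now applies to $\phi$.
\end{proof}

\begin{cor}\label{cor free}
Let $G$ be finitely generated and residually finite, and suppose that each Grushko factor $G_i$ is linear or co-Hopfian. Then every ascending HNN extension of $G$ is residually finite.
\end{cor}

\begin{proof}
Each return map is covered by Theorem~\ref{BS} or by Mal'cev's theorem.
\end{proof}

By Theorem~\ref{Sela}(i), this already answers Question~\ref{question} for injective endomorphisms of torsion-free groups.

\section{Endomorphisms of subgroups of hyperbolic groups}\label{subgroups}

Up to and including Theorem~\ref{dichotomy}, $\Gamma$ is a torsion-free hyperbolic group and $A\leqslant\Gamma$ is a finitely generated one-ended subgroup. Recall that the centralizer of a non-trivial element of $\Gamma$ is cyclic and malnormal.

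An \emph{$A$-tree} will mean a simplicial tree on which $A$ acts without inversions and with cyclic edge stabilizers. In a minimal $A$-tree the edge stabilizers are non-trivial, because $A$ is one-ended. An element or subgroup of $A$ is \emph{universally elliptic} if it fixes a vertex in every $A$-tree. Roots of universally elliptic elements are universally elliptic. So are their images under an injective endomorphism, as one sees by pulling back the action.

The modular group $\Mod(A)$ is generated by the inner automorphisms and the Dehn twists of splittings of $A$ over cyclic subgroups. A Dehn twist agrees with a conjugation on each vertex stabilizer of its splitting. Hence every element of $\Mod(A)$ agrees with a conjugation on any given universally elliptic subgroup.

We need two known results. The first is the outcome of the shortening argument; see also~\cite{RW} for a detailed treatment of finitely generated groups.

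\begin{thm}[Rips--Sela, \cite{RS}; Sela, {\cite[\S1]{S2}}]\label{short}
There are finitely many embeddings $\iota_1,\ldots,\iota_l\colon A\to\Gamma$ such that every embedding $A\to\Gamma$ has the form $\ad_\gamma\iota_j\alpha$, with $\gamma\in\Gamma$ and $\alpha\in\Mod(A)$.
\end{thm}

The second is the cyclic JSJ decomposition. It is available because $A$ is a finitely generated torsion-free group whose maximal abelian subgroups are cyclic and malnormal. An element of the fundamental group of a compact surface is \emph{peripheral} if it is conjugate into the group of a boundary component.

\begin{thm}[Guirardel--Levitt, {\cite[Theorem~9.5 and \S5]{GL}}]\label{jsj}
There is a minimal $A$-tree $T$, with finitely many orbits of vertices and edges, whose edge stabilizers are universally elliptic and which has the following property. If a vertex stabilizer $Q$ is not universally elliptic, then it is the fundamental group of a compact surface of negative Euler characteristic, and
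\begin{itemize}
\item[(i)] a non-trivial element of $Q$ is universally elliptic if and only if it is peripheral;
\item[(ii)] every peripheral element of $Q$ has a positive power that fixes an edge of $T$.
\end{itemize}
\end{thm}

We fix such a tree $T$ and call these stabilizers $Q$ \emph{flexible}. By (i), a non-trivial non-peripheral element of a flexible stabilizer fixes only one vertex of $T$.

\begin{lem}\label{types}
Suppose that $1\neq x\in A$ fixes an edge of a minimal $A$-tree $S$. Then either a positive power of $x$ fixes an edge of $T$, or $x$ is a non-peripheral element of a flexible stabilizer.
\end{lem}

\begin{proof}
The edge stabilizers of $T$ fix vertices of $S$. So we can blow up those vertices of $T$ whose stabilizers fix no vertex of $S$, and obtain an $A$-tree that maps equivariantly to $S$; see~\cite[Proposition~2.2]{GL} and its proof. Only vertices with flexible stabilizers are blown up. The minimal subtree $\widehat T$ of the new tree maps onto $S$, so every edge stabilizer of $S$ contains an edge stabilizer of $\widehat T$. Both are infinite cyclic. Hence some $x^p$ with $p\geqslant1$ fixes an edge of $T$ or lies in a flexible stabilizer $Q$.

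In the second case, if $x^p$ is peripheral we use Theorem~\ref{jsj}(ii). Otherwise $x^p$ fixes only one vertex, which $x$ must then fix. So $x$ is a non-peripheral element of $Q$.
\end{proof}

The next two lemmas give conditions for an injective endomorphism to be surjective. The first applies Theorem~\ref{short} to the powers of an endomorphism, following Sela~\cite{S1} and Groves~\cite{Gr}.

\begin{lem}\label{edge}
Let $\psi\in\End(A)$ be injective, and let $c\neq1$ be universally elliptic. Suppose that $\psi^e(c^p)$ is conjugate in $A$ to $c^q$, where $e\geqslant1$ and $p,q\neq0$. Then $\psi$ is surjective.
\end{lem}

\begin{proof}
Replacing $c$ by a root, we may assume that it generates its centralizer in $A$. For a suitable $a\in A$, the map $\theta=\ad_a\psi^e$ satisfies $\theta(c)^p=c^q$. Hence $\theta(c)=c^k$ for some $k\neq0$.

Two of the embeddings $\theta^n\colon A\to\Gamma$ involve the same $\iota_j$ in Theorem~\ref{short}. So there are $m>n$, $\gamma\in\Gamma$ and $\alpha\in\Mod(A)$ with
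$$
\theta^m=\ad_\gamma\theta^n\alpha .
$$
The element $\alpha(c)$ is conjugate to $c$ in $A$. Composing $\alpha$ with an inner automorphism and changing $\gamma$ accordingly, we may assume that $\alpha(c)=c$. Then $c^{k^m}=\gamma c^{k^n}\gamma^{-1}$. By malnormality, $\gamma$ lies in the cyclic centralizer of $c$ in $\Gamma$. It follows that $k=\pm1$ and that $\gamma^h\in\langle c\rangle$ for some $h\geqslant1$.

Put $B=\theta^n(A)$. Then $c\in B$, so $\gamma^h\in B$. Moreover $\gamma B\gamma^{-1}=\theta^m(A)\leqslant B$. Therefore
$$
B=\gamma^hB\gamma^{-h}\leqslant\gamma B\gamma^{-1}\leqslant B,
$$
and $\theta^m(A)=\theta^n(A)$. Since $\theta$ is injective, it is surjective, and so is $\psi$.
\end{proof}

\begin{lem}\label{surface}
Let $\theta\in\End(A)$ be injective, and let $Q=\pi_1(\Sigma)$ be a flexible stabilizer with $\partial\Sigma\neq\emptyset$. Suppose that $\theta(y)$ is a non-peripheral element of $Q$ for some $y\in Q$. Then $\theta$ is surjective.
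\end{lem}

\begin{proof}
Let $v$ be the vertex fixed by $Q$, and let $Q$ act on $T$ through $\theta$. In this action the edge stabilizers are cyclic, and the peripheral elements fix vertices. By Morgan--Shalen~\cite[Theorem~III.2.6]{MS}, a minimal invariant subtree is dual to a finite, possibly empty, family $\mathcal C$ of disjoint two-sided simple closed curves in $\Sigma$, none of which is null-homotopic or boundary-parallel. This subtree contains $v$, because $v$ is the only vertex fixed by $\theta(y)$. Hence $Q_0=Q\cap\theta^{-1}(Q)$ is the fundamental group of a piece $\Sigma_0$ obtained by cutting $\Sigma$ along $\mathcal C$.

The embedding $\theta\colon Q_0\to Q$ takes the peripheral elements of $\pi_1(\Sigma_0)$ to universally elliptic elements. Indeed, those coming from $\mathcal C$ are sent into edge stabilizers of $T$, and those coming from $\partial\Sigma$ are already universally elliptic. By Theorem~\ref{jsj}(i), their images are peripheral in $Q$. An embedding between fundamental groups of compact surfaces with boundary that preserves peripheral elements has image of finite index, unless the image lies in a boundary subgroup~\cite[Lemma~3.10]{Pe}. The exception does not occur here, since $y\in Q_0$. Thus $\chi(\Sigma_0)\leqslant\chi(\Sigma)$.

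The Euler characteristics of the pieces are non-positive and add up to $\chi(\Sigma)$. So every piece other than $\Sigma_0$ is an annulus or a M\"obius band. Such a piece contains no component of $\partial\Sigma$, because no curve of $\mathcal C$ is boundary-parallel. Hence $\partial\Sigma\subseteq\Sigma_0$, and $\theta$ takes every peripheral element of $Q$ to an $A$-conjugate of a peripheral element of $Q$. As $\partial\Sigma$ has finitely many components, there are a generator $c$ of a boundary subgroup and $e\geqslant1$ such that $\theta^e(c)$ is conjugate in $A$ to a non-trivial power of $c$. Now apply Lemma~\ref{edge}.
\end{proof}

\begin{thm}\label{dichotomy}
Let $A$ be a finitely generated one-ended subgroup of a torsion-free hyperbolic group $\Gamma$, and let $\psi\in\End(A)$ be injective. Then either $\psi$ is surjective, or there are $n\geqslant0$, $d\geqslant1$ and $\gamma\in\Gamma$ such that
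\begin{equation}\label{conjugation}
\psi^{n+d}(a)=\gamma\,\psi^n(a)\,\gamma^{-1}\quad\text{for all } a\in A.
\end{equation}
\end{thm}

\begin{proof}
If a flexible stabilizer is the group of a closed surface, then by Theorem~\ref{jsj}(i) its vertex has no incident edge, and it equals $A$. Subgroups of infinite index in $A$ are then free, so $\psi$ is surjective by comparison of Euler characteristics. We may therefore assume that all flexible stabilizers come from surfaces with boundary. In particular, they are free. Let $N$ be the total number of orbits of vertices and edges of $T$.

Suppose first that $B=\psi^N(A)$ fixes a vertex of $T$. Since $B$ is not free, the stabilizer of this vertex is not flexible, and $B$ is universally elliptic. By Theorem~\ref{short}, each restriction $\psi^m|_B$ is conjugate in $\Gamma$ to one of the maps $\iota_j|_B$. Two of these restrictions are thus conjugate to each other, which gives \eqref{conjugation}.

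Suppose now that $\psi^N(A)$ fixes no vertex. For $0\leqslant i\leqslant N$, let $T_i$ be the minimal $\psi^i(A)$-invariant subtree of $T$, so that $T_N\subseteq\cdots\subseteq T_0$. Choose an edge $\varepsilon$ of $T_N$. Since $\psi^N(A)$ is one-ended, there is $1\neq x\in A$ such that $\psi^N(x)$ fixes $\varepsilon$. Put $x_i=\psi^i(x)$. Letting $A$ act on $T_{N-i}$ through $\psi^{N-i}$ gives a minimal $A$-tree in which $x_i$ fixes $\varepsilon$. So Lemma~\ref{types} associates to each of $x_0,\ldots,x_N$ an orbit of edges or an orbit of vertices of $T$. Two of these elements, say $x_i$ and $x_j$ with $i<j$, receive the same orbit.

If it is an orbit of edges, then $x_i$ is universally elliptic, and a non-trivial power of $x_j=\psi^{j-i}(x_i)$ is conjugate in $A$ to a power of $x_i$. By Lemma~\ref{edge}, $\psi$ is surjective.

If it is an orbit of vertices, then $x_i$ and some conjugate $ax_ja^{-1}$, with $a\in A$, are non-peripheral elements of the same flexible stabilizer. Lemma~\ref{surface} applies to $\theta=\ad_a\psi^{j-i}$ and $y=x_i$. Again $\psi$ is surjective.
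\end{proof}

We can now answer Question~\ref{question}.

\begin{thm}\label{main}
Let $G$ be a finitely generated subgroup of a residually finite hyperbolic group $\Gamma$. Then $M(\phi)$ is residually finite for every $\phi\in\End(G)$.
\end{thm}

\begin{proof}
The group $\Gamma$ is residually finite and has finitely many conjugacy classes of torsion elements. So it has a torsion-free subgroup $\Gamma_0$ of some finite index $m$. The intersection of all subgroups of $G$ of index at most $m$ is a $\phi$-invariant normal subgroup of finite index, and it lies in $\Gamma_0$. By Lemma~\ref{criterion}(ii), we may assume that $\Gamma$ is torsion-free. By the same lemma and Theorem~\ref{Sela}(ii), we may also assume that $\phi$ is injective.

By Theorem~\ref{main free}, it remains to treat an injective endomorphism $\psi$ of a finitely generated one-ended subgroup $A\leqslant\Gamma$. If $\psi$ is surjective, Mal'cev's theorem applies. Otherwise Theorem~\ref{dichotomy} gives \eqref{conjugation}, and by induction
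$$
\psi^{n+kd}(a)=\gamma^k\psi^n(a)\gamma^{-k}\quad\text{for all } a\in A \text{ and } k\geqslant0.
$$
Given $a\neq1$, choose a homomorphism $q$ from $\Gamma$ to a finite group with $q\psi^n(a)\neq1$. Then $q\psi^{n+kd}(a)\neq1$ for all $k$. By Lemma~\ref{criterion}(i), $M(\psi)$ is residually finite.
\end{proof}

Since an ascending HNN extension contains its base group, we obtain the following.

\begin{cor}
An ascending HNN extension of a hyperbolic group $G$ is residually finite if and only if $G$ is residually finite. \qed
\end{cor}

\section{Endomorphisms with non-hyperbolic images}\label{images}

We turn to Conjecture~\ref{conj}, beginning with a construction that works in any group. For $B\leqslant A$, we denote by $A*\overline B$ the free product of $A$ with a separate copy $\overline B=\{\overline b\mid b\in B\}$ of $B$.

\begin{lem}\label{construction}
Let $1\neq B\leqslant A\leqslant G$ be groups, and let $\pi\colon G\to A*\overline B$ be an epimorphism that is the identity on $A$. Then there is $\phi\in\End(G)$ with $\phi^k(G)\simeq A*\overline B$ for all $k\geqslant1$.
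\end{lem}

\begin{proof}
Choose $1\neq z\in\overline B$ and $u\in G$ with $\pi(u)=z$. Define $\sigma\colon A*\overline B\to G$ by $\sigma(a)=a$ and $\sigma(\overline b)=ubu^{-1}$. Then $\pi\sigma$ fixes $A$ pointwise and sends $\overline b$ to $zbz^{-1}$, where $b$ lies in the factor $A$. This substitution takes reduced words of the free product to reduced words. So $\pi\sigma$ is injective, and hence so is $\sigma$. For $\phi=\sigma\pi$ we have $\phi^k=\sigma(\pi\sigma)^{k-1}\pi$, whose image is isomorphic to $A*\overline B$.
\end{proof}

To see that this construction accounts for all counterexamples, we need one more consequence of Theorem~\ref{dichotomy}.

\begin{lem}\label{retract}
Let $A$ be a finitely generated one-ended subgroup of a torsion-free hyperbolic group $G$. If a homomorphism $\psi\colon G\to A$ is injective on $A$, then $\psi(A)=A$. In particular, $A$ is a retract of $G$.
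\end{lem}

\begin{proof}
By Theorem~\ref{dichotomy}, we may assume that \eqref{conjugation} holds with $\gamma\in G$. Put $B=\psi^n(A)$. Then $\psi^d$ agrees with $\ad_\gamma$ on $B$, and $\gamma B\gamma^{-1}=\psi^{n+d}(A)\leqslant B$. For $b\in B$, computing $\psi^d(\gamma b\gamma^{-1})$ in two ways gives
$$
\psi^d(\gamma)\,(\gamma b\gamma^{-1})\,\psi^d(\gamma)^{-1}=\gamma\,(\gamma b\gamma^{-1})\,\gamma^{-1}.
$$
The non-cyclic group $\gamma B\gamma^{-1}$ has trivial centralizer, so $\psi^d(\gamma)=\gamma$. Hence $\gamma\in\psi^{kd}(G)\leqslant\psi^{kd-1}(A)$ for every $k\geqslant1$, and in particular $\gamma\in B$. Thus $\psi^{n+d}(A)=\psi^n(A)$, and injectivity gives $\psi(A)=A$. The map $(\psi|_A)^{-1}\psi$ is a retraction onto $A$.
\end{proof}

\begin{thm}\label{main stable}
For a torsion-free hyperbolic group $G$, the following are equivalent:
\begin{itemize}
\item[(a)] $G$ is not stably hyperbolic;
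\item[(b)] there are subgroups $B\leqslant A\leqslant G$, with $B$ finitely generated and not hyperbolic, and an epimorphism $G\to A*\overline B$ that is the identity on $A$.
\end{itemize}
\end{thm}

\begin{proof}
Retracts of hyperbolic groups are hyperbolic. So if (b) holds, then $A*\overline B$ is not hyperbolic, and Lemma~\ref{construction} gives (a).

Assume (a). By Theorem~\ref{Sela}(ii), there are $\phi\in\End(G)$ and $N\geqslant1$ such that $H=\phi^N(G)$ is not hyperbolic and $\phi|_H$ is injective. Take a Grushko decomposition $H=H_1*\cdots*H_s*F_r$, and let $\tau$, $f_i$ and $\phi_i$ be associated to $\phi|_H$ as in Section~\ref{free}.

Let $i$ be periodic. Its return map $\phi_i$ is the restriction of $\mu=\ad_h\phi^d\in\End(G)$, for some $h\in H$ and $d\geqslant1$. Since $\phi(H)\leqslant H$, we have $\mu^N=\ad_{h'}\phi^{Nd}$ with $h'\in H$, so $\mu^N(G)\leqslant H$. Composing $\mu^N$ with the projection $H\to H_i$ gives a homomorphism $G\to H_i$ that extends $\phi_i^N$. By Lemma~\ref{retract}, $H_i$ is hyperbolic and $\phi_i$ is surjective. As this holds for all periodic indices, $f_i$ is an isomorphism whenever $i$ is periodic.

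Since $H$ is not hyperbolic, some factor $H_j$ is not hyperbolic, and then $j$ is not periodic. A composition of the maps $f_l$ embeds $H_j$ in a factor $A=H_i$ with $i$ periodic. Call the image $B$. The map $\phi^N$ takes $A$ isomorphically onto an $H$-conjugate of $H_k$, where $k=\tau^N(i)$ is periodic and so differs from $j$. Compose $\phi^N\colon G\to H$ with a suitable inner automorphism of $H$ and with the projection onto $H_k*H_j$. This gives an epimorphism $G\to H_k*H_j$ that restricts to an isomorphism $A\to H_k$. Identifying $H_k$ with $A$ by this isomorphism, and $H_j$ with $\overline B$, we obtain (b).
\end{proof}

In particular, Conjecture~\ref{conj} holds for groups with no epimorphism onto a non-trivial free product, such as those with property (T). It does not hold in general.

\begin{cor}\label{rips}
There are a torsion-free hyperbolic $C'(1/6)$ group $G$ and $\phi\in\End(G)$ such that $\phi^k(G)$ is not finitely presented for any $k\geqslant1$.
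\end{cor}

\begin{proof}
Rips~\cite{Ri} constructed a torsion-free finitely presented $C'(1/6)$ group $A$ with a finitely generated subgroup $B$ that is not finitely presented. If $B$ has $m$ generators, then $G=A*F_m$ maps onto $A*\overline B$ by a map that is the identity on $A$. Finite presentability passes to retracts, so $A*\overline B$ is not finitely presented. Apply Lemma~\ref{construction}.
\end{proof}

There are also one-ended counterexamples. The subgroup $B$ below comes from amalgamating two fibred $3$-manifold groups, an idea used by Bowditch--Mess~\cite{BM} and Kapovich--Potyagailo--Vinberg~\cite{KPV} to prove incoherence.

\begin{cor}\label{manifolds}
For every $n\geqslant4$, there is a closed real hyperbolic $n$-manifold whose fundamental group $G$ has an endomorphism $\phi$ such that $\phi^k(G)$ is not finitely presented for any $k\geqslant1$.
\end{cor}

\begin{proof}
Let $\Lambda$ be the cocompact lattice in $\mathrm{Isom}(\mathbb H^n)$ defined over $\Z[\sqrt2]$ by the form $-\sqrt2x_0^2+x_1^2+\cdots+x_n^2$. By Bergeron--Haglund--Wise~\cite{BHW}, it has a torsion-free normal subgroup $\Gamma$ of finite index in which every quasiconvex subgroup is a retract of a subgroup of finite index. Such subgroups are in particular separable. Let $\Gamma_j\leqslant\Gamma$ be the subgroup fixing the basis vectors $e_{j+1},\ldots,e_n$. It acts cocompactly on a copy of $\mathbb H^j$. The element $s\in\Lambda$ that exchanges $e_3$ and $e_4$ centralizes $\Gamma_2$.

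By Agol~\cite{Ag}, some subgroup $R\leqslant\Gamma_3$ of finite index has an epimorphism $f\colon R\to\Z$ whose kernel is a closed surface group. The intersection $C=R\cap sRs=R\cap\Gamma_2$ is a quasiconvex closed surface group. We have $f(C)\neq0$, since otherwise $C$ would have finite index in $\ker f$, which is not quasiconvex.

By separability, $R$ has subgroups $R_1\geqslant C$ of finite index that avoid any given finite subset of $R\setminus C$. Gitik's combination theorem~\cite{Gi} says that, once the elements of $R_1$ and $sR_1s$ outside $C$ are all long enough, the subgroup $A=\langle R_1,sR_1s\rangle$ is quasiconvex and equals $R_1*_CsR_1s$. This group has cohomological dimension $3<n$, so it has infinite index in $\Gamma$.

The group $K=R_1\cap\ker f$ is finitely generated. The group $D=K\cap C=sKs\cap C$ is free of infinite rank, because $C/D\simeq\Z$. By normal forms in $A$, the finitely generated subgroup $B=\langle K,sKs\rangle$ equals $K*_DsKs$. The exact sequence
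$$
H_2(B)\to H_1(D)\to H_1(K)\oplus H_1(sKs)
$$
shows that $H_2(B)$ has infinite rank. So $B$ is not finitely presented. Let $m=\rk(B)$.

By Arzhantseva~\cite{Ar}, if $E\neq1$ is a quasiconvex subgroup of infinite index in $\Gamma$, there is $g\neq1$ such that $\langle E,g\rangle=E*\langle g\rangle$ is quasiconvex. Then $E*\langle g^2\rangle$ is a proper free factor of a subgroup of index two in it, so it is again quasiconvex and of infinite index in $\Gamma$. Repeating this $m$ times, starting from $A$, gives a quasiconvex subgroup $A*F_m\leqslant\Gamma$. Some subgroup $G\leqslant\Gamma$ of finite index retracts onto $A*F_m$, and therefore maps onto $A*\overline B$ by a map that is the identity on $A$. The quotient $\mathbb H^n/G$ is a closed manifold, and Lemma~\ref{construction} gives $\phi$.
\end{proof}

\begin{rem}
The bound $n\geqslant4$ is sharp. A finitely generated subgroup of a closed hyperbolic $3$-manifold group is quasiconvex or virtually a surface group (see~\cite{AFW}), and so it is hyperbolic. Hence closed hyperbolic manifold groups of dimension at most three are stably hyperbolic.
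\end{rem}

\end{document}
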